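\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\dd}{{\rm d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{On the existence of time in non-generic spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Chronology, positive energy, null completeness and genericity are known to imply the existence of a global time. I remove the genericity condition for simply connected spacetimes. There is then a continuous function which increases for every observer. It is a time function except on a disjoint family of totally geodesic null hypersurfaces, and these are absent precisely when strong causality holds. Singularities of big bang type are allowed. Examples show that neither the topological assumption nor the exceptional hypersurfaces can be dispensed with.
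\end{abstract}

\section{Introduction}

Can the existence of a global time be deduced from local physical laws? Minguzzi \cite{essay,lines,kcaus} showed that to some extent it can. He proved that a chronological spacetime without lightlike lines admits a time function. Such lines are absent if the spacetime is null complete, has non-negative energy density and satisfies the null genericity condition.

Two of these assumptions are a heavy price. Genericity is not a law of physics, and it fails in the Minkowski, de Sitter, Schwarzschild and Kerr solutions. Null completeness fails in the standard big bang models. The theorem has since been carried over to cone structures of low regularity \cite{cones} and to universes which begin with a region of closed timelike curves \cite{aug}, but these versions too work by excluding lightlike lines. For a class of spacetimes with a parallel null vector, where lines may be present, strong causality is known to imply the existence of time \cite{kam}. I know of no such result without a symmetry assumption in dimension above two.

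Here I shall let the lightlike lines be, and determine when they obstruct time. The main result is Theorem \ref{main}. It contains the theorem just recalled, with the energy condition in its pointwise form, and it has the following consequence, in which genericity plays no part:

\begin{quote}
{\em A simply connected, null complete spacetime with non-negative energy density admits a time function if and only if it is strongly causal. If it is merely chronological, it still admits a continuous function which increases along every timelike curve.}
\end{quote}

\noindent Completeness will in fact be needed only for some of the light rays. On the way I shall also turn the conformally invariant theorem on lightlike lines into a necessary and sufficient condition, valid for any topology (Theorem \ref{conf} and Corollary \ref{rec}).

\section{Times and isotone functions}

A spacetime $(M,g)$ is a smooth, connected, time oriented Lorentzian manifold of dimension at least three. We write $a<b$ or $a\ll b$ if a future directed causal or, respectively, timelike curve goes from $a$ to $b$, and $a\le b$ if $a<b$ or $a=b$. The spacetime is {\em chronological} if $a\ll a$ never holds. A {\em lightlike line} is an achronal inextendible causal curve. A {\em lightlike ray} is an achronal causal curve with one endpoint, inextendible in the other direction.

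I shall use the following standard facts \cite{he,oneill,penrose}. Achronal causal curves are lightlike geodesics, and in particular have no corners. Let $\bar J$ be the closure of $\{(a,b): a\le b\}$. Then $(a,b)\in\bar J$ iff $b\in\overline{I^+(a')}$ for all $a'\ll a$, iff $a'\ll b'$ whenever $a'\ll a$ and $b\ll b'$. If $F$ is an open {\em future set}, meaning $I^+(F)\subset F$, then $I^+(\bar F)\subset F$, no future directed causal curve leaves $F$ or $\bar F$, and $\partial F$ is achronal.

\begin{definition}
A function $f:M\to\mathbb R$ is {\em isotone} if it is continuous and $a\le b$ implies $f(a)\le f(b)$. An isotone function is a {\em semi-time function} \cite{seifert} if $a\ll b$ implies $f(a)<f(b)$, and a {\em time function} if $a<b$ implies $f(a)<f(b)$.
\end{definition}

A semi-time function advances for every observer, while a time function advances for light as well. The existence of the latter is equivalent to stable causality, and to the existence of a smooth time function with timelike gradient \cite{hawking,bs}.

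Write $a\preceq b$ if $f(a)\le f(b)$ for all isotone $f$, and $a\sim b$ if $a\preceq b\preceq a$. The relation $\preceq$ is closed and transitive and contains $\bar J$. The equivalence classes of $\sim$ will be called {\em classes}. They collect the events which no isotone function can tell apart. The next observation is borrowed from utility theory, see \cite{util}.

\begin{lemma}\label{sum}
There is an isotone function $t$ such that, for $a\le b$, one has $t(a)=t(b)$ if and only if $a\sim b$.
\end{lemma}

\begin{proof}
The open sets $\{(a,b):f(a)<f(b)\}$, with $f$ isotone, cover the set of pairs with $b\not\preceq a$. Take a countable subcover, given by functions $f_k$, and put $t=\sum_k2^{-k}\arctan f_k$.
\end{proof}

So the problem of time is that of finding the classes. We shall also need a known link between almost closed curves and lines, compare \cite[Thm.~4.31]{penrose} and \cite{limit}.

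\begin{lemma}\label{line}
In a chronological spacetime let $p<q$ and $(q,p)\in\bar J$. Then $p$ and $q$ lie on a lightlike line $\gamma$ with $\gamma\times\gamma\subset\bar J$.
\end{lemma}

\begin{proof}
If $q\le p$, let $\gamma$ run infinitely many times around a closed causal curve through $p$ and $q$. Otherwise the limit curve theorem \cite[Thm.~3.1]{limit} gives a future inextendible causal curve from $q$ and a past inextendible one ending at $p$, such that $(q',p')\in\bar J$ for all $q'$ on the first and $p'$ on the second. Join them by a causal curve from $p$ to $q$ to obtain $\gamma$. In both cases $\gamma\times\gamma\subset\bar J$, because $\bar J$ is stable under composition with $\le$ on either side. If $y\ll m\ll z$ with $y,z\in\gamma$, then $(z,y)\in\bar J$ gives $m\ll m$. Hence $\gamma$ is achronal.
\end{proof}

\section{Time functions and lightlike lines}

The proofs in \cite{lines,kcaus} need the absence of lines from the whole spacetime. The following lemma needs it on a single hypersurface, and this is what will allow us to go further.

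\begin{lemma}\label{key}
Let $F$ be an open future set whose boundary contains no lightlike line. If $a\in F$ and $a\preceq b$, then $b\in\bar F$.
\end{lemma}

\begin{proof}
Suppose $b\notin\bar F$. We construct an isotone function which is larger at $a$ than at $b$.

Let $A$ be the set of starting points of the future inextendible causal curves contained in $M\setminus F$. Let $B$ be the set of final points of the past inextendible causal curves contained in $\bar F$. Both are closed by the limit curve theorem, and $J^-(A)\subset A$, $J^+(B)\subset B$. They are disjoint. Indeed, at a common point the two curves would join into an inextendible causal curve lying both in $\bar F$ and in $M\setminus F$, that is, into a line in $\partial F$. Note that $a\notin A$ and $b\notin B$.

The set $D=M\setminus(A\cup B)$ is open and causally convex. Every past inextendible causal curve ending in $D\cap\bar F$ meets $\partial F$, and so does every future inextendible one starting in $D\setminus F$. Thus $D$ lies in the interior of the domain of dependence of the achronal set $\partial F$. This interior is globally hyperbolic \cite[Thm.~14.38]{oneill}, hence so is $D$. Geroch's theorem \cite{geroch}, applied to each component, gives a time function $T$ on $D$ which maps every causal curve inextendible in $D$ onto $\mathbb R$.

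If $a,b\in D$ we can arrange that $T(a)>T(b)$. To this end take a continuous $\phi\ge0$, not identically zero, with compact support in $D\cap F\cap I^-(a)$. The volume function $x\mapsto\int_{I^-(x)}\phi$ is bounded and non-decreasing along causal curves, and it is continuous on $D$ by global hyperbolicity. It is positive at $a$ and zero at $b$. So it suffices to add a large multiple of it to $T$.

Now set $T=-\infty$ on $A$ and $T=+\infty$ on $B$. The extended function is non-decreasing along causal curves, and $T(a)>T(b)$ in all cases. It remains to prove continuity. Let $x_k\in D$ converge to $x\in A$. Then $I^+(x)$ misses $A$, for otherwise $x$ would lie in the open set $I^-(A)\subset A$. Since $B$ is closed, a short future directed timelike curve $\alpha$ with $\alpha(0)=x$ lies in $D$ for $s>0$. It is past inextendible in $D$, so $T(\alpha(s))\to-\infty$ as $s\to0$. For fixed $s>0$ we have $x_k\ll\alpha(s)$ for large $k$, whence $T(x_k)\to-\infty$. The argument at $B$ is dual. Thus $\arctan T$ is the required function.
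\end{proof}

The lemma shows that a line is harmless as soon as some clock runs along a piece of it.

\begin{theorem}\label{conf}
A chronological spacetime admits a time function if and only if it admits a smooth isotone function whose gradient is timelike at some point of each lightlike line.
\end{theorem}

\begin{proof}
Necessity follows from \cite{bs}. Conversely, let $\tau$ be such a function. Its gradient is causal or zero. Let $U$ be the open set where it is timelike, and put
\[
g'=g+g(\nabla\tau,\nabla\tau)\,\dd\tau\otimes\dd\tau .
\]
This Lorentzian metric equals $g$ outside $U$. On $U$ its cones are strictly wider, and $\dd\tau$ is still positive on them. So $\tau$ is isotone for $g'$, and a $g'$-causal curve on which $\tau$ is constant avoids $U$. In particular $g'$ is chronological.

Each set $I^+_{g'}(x)$ is an open future set for $g$. Its boundary is $g'$-achronal, so it contains no line of $g$, every such line being $g'$-timelike somewhere. By Lemma \ref{key}, applied to $g$, the relation $a\preceq b$ implies $b\in\overline{I^+_{g'}(x)}$ for all $x\ll a$. Hence it implies $(a,b)\in\overline{J_{g'}}$.

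If the function $t$ of Lemma \ref{sum} is not a time function, there are $p<q$ with $q\preceq p$. Lemma \ref{line}, applied to $g'$, gives a $g'$-line $\gamma$ with $\gamma\times\gamma\subset\overline{J_{g'}}$. Then $\tau$ is constant on $\gamma$, so $\gamma$ avoids $U$. It is therefore a line of $g$ which avoids $U$, a contradiction.
\end{proof}

For constant $\tau$ this is the theorem of \cite{lines}. The best choice of $\tau$ comes from the work of Bernard and Suhr. Call an event {\em stably recurrent} if a closed timelike curve passes through it for every strict enlargement of the light cones. They prove that every spacetime has a smooth isotone function with timelike gradient at all the other events \cite[Thm.~2]{bersuhr}. A stably causal spacetime has no stably recurrent event, so we obtain:

\begin{corollary}\label{rec}
A chronological spacetime has no time function if and only if it contains a lightlike line made entirely of stably recurrent events.
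\end{corollary}

Thus in the singularity theorem of \cite{essay} the incomplete geodesic can be found inside the set where stable causality fails. The energy condition, pointwise or averaged, and the genericity condition are needed only along the lightlike geodesics contained in that set.

\section{Positive energy without genericity}

The physical assumptions of \cite{essay}, which go back to Hawking and Penrose \cite{hp}, are:
\begin{itemize}
\item[(i)] null geodesic completeness;
\item[(ii)] the null convergence condition, $R_{\mu\nu}n^\mu n^\nu\ge0$ for lightlike $n$;
\item[(iii)] null genericity, $n^cn^dn_{[a}R_{b]cd[e}n_{f]}\ne0$ somewhere on each inextendible lightlike geodesic, where $n$ is its tangent.
\end{itemize}
When (iii) is dropped lines can occur, but Galloway \cite{gal} showed that they come in hypersurfaces of a special kind.

\begin{definition}
A {\em wall} is a smooth, connected, embedded, achronal, totally geodesic null hypersurface $W$ which is closed as a subset of $M$. It is {\em collapsed} if $W\times W\subset\bar J$, that is, if every event of $I^-(W)$ chronologically precedes every event of $I^+(W)$.
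\end{definition}

The null generators of a wall are lightlike lines. The null hyperplanes of Minkowski spacetime are walls, and are not collapsed. A collapsed wall behaves like an instant of Newtonian physics: every isotone function is constant on it, so it rules out a time function.

Could (iii) simply be erased? Two examples show that it cannot, and indicate what should replace it.

\medskip\noindent
{\bf A collapsed wall.} On $\mathbb R^4$, with coordinates $u,v\in\mathbb R$ and $y\in\mathbb R^2$, let
\[
g=-2\,\dd u\,\dd v-2V\dd u^2+|\dd y|^2,\qquad V=\rho^{7/4}(1+u^2\rho)^{-3/4},\qquad \rho=1+|y|^2 .
\]
I claim that this spacetime satisfies (i) and (ii) and is distinguishing, hence chronological, and yet has no time function.

The Ricci tensor is $(\Delta_yV)\,\dd u^2$. As $V$ is an increasing convex function of $\rho$, it is convex in $y$, and (ii) holds. The geodesics with constant $u$ are straight lines. On the others $u$ is an affine parameter, $y''=-\nabla_yV$, and $v$ is found by quadrature. The bound $|\nabla_yV|\le\frac72|u|^{-3/2}|y|$ excludes blow-up at $u\neq0$. For $u_1\le u<0$ it gives
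\[
|y(u)|\le C+\tfrac72\int_{u_1}^u|s|^{-1/2}|y(s)|\,\dd s .
\]
By Gronwall's inequality $y$ stays bounded as $u\uparrow0$, so the solution continues. The case $u\downarrow0$ is symmetric, and (i) holds.

As in \cite{fs,kam}, chronology is governed by an action. We have $(u_0,v_0,y_0)\ll(u_1,v_1,y_1)$ iff $u_0<u_1$ and
\[
v_1-v_0>\mathcal A:=\int_{u_0}^{u_1}\big(\tfrac12|y'|^2-V\big)\dd u
\]
for some path from $y_0$ to $y_1$. Let $u_0<0<u_1$. A path which rests at $|y|=R$ for $|u|\le1/R$, and moves uniformly before and after, has $\mathcal A\le CR^2-cR^{5/2}$ for large $R$, with $c>0$. So $\mathcal A$ is unbounded below, and the wall $u=0$ is collapsed.

To prove distinction, fix $p=(u_0,v_0,y_0)$ and put $\delta=u_1-u_0$, $E=\int|y'|^2\dd u$. We have
\[
V\le C(1+|u|^{-3/2}|y-y_0|^2),\qquad |y(u)-y_0|^2\le(u-u_0)E .
\]
The integral $\int_{u_0}^{u_1}(u-u_0)|u|^{-3/2}\dd u$ tends to zero with $\delta$, even if $u_0=0$. Hence for small $\delta$
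\[
\mathcal A\ge E/4-C\delta\ge|y_1-y_0|^2/(4\delta)-C\delta .
\]
So the points of $\overline{I^+(p)}$ have $u\ge u_0$, and those with $u=u_0$ have $y=y_0$ and $v\ge v_0$. It follows that $I^+(p)=I^+(q)$ forces $p=q$. The isometry $(u,v)\mapsto(-u,-v)$ gives the same for the past.

\medskip\noindent
{\bf A topological obstruction.} The second spacetime satisfies (i) and (ii) and is strongly causal, but has not even a semi-time function. Its causal structure is modelled on a classical example \cite[Sect.~6.4]{he}. From the cylinder with coordinates $\theta\in\mathbb R/3\mathbb Z$, $z\in\mathbb R$ and metric $-\dd\theta^2+\dd z^2$ remove
\[
Z=\{\theta=0,\ z\ge0\}\cup\{\theta=1,\ z\le1\}\cup\{\theta=2,\ z\ge0\},
\]
and call the remainder $N$. A causal curve which meets $\theta=1$ meets neither $\theta=0$ nor $\theta=2$. So on every lifted causal curve $\theta$ ranges, up to a period, within $(0,2)$ or within $(1,4)$. An almost closed causal curve around the cylinder would therefore have to start just above a point with $\theta=1$, $z>1$, and from there it cannot pass $\theta=2$. Thus $N$ is strongly causal. On the other hand, consider the points
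\[
(\theta,z)=(\tfrac12,\tfrac12),\quad(\tfrac32,\tfrac12),\quad(\tfrac94,0),\quad(\tfrac{11}4,0).
\]
Each is $\bar J$-related to the next, cyclically, as one sees from causal curves grazing the tips of $Z$. The last two are chronologically related, so there is no semi-time function.

We now choose a conformal factor. Let $\omega>0$ be a regularized Euclidean distance from $Z$ \cite[Ch.~VI, Thm.~2]{stein}, made periodic by a partition of unity in $\theta$. It is smooth and comparable to the distance from $Z$, and $\partial\omega$ and $\omega\,\partial^2\omega$ are bounded. Hence $h=\omega^{-2}(-\dd\theta^2+\dd z^2)$ has bounded Gauss curvature $K$.

Each end of an inextendible causal geodesic of $h$ converges to a point of $Z$. If $s$ is the remaining interval of $\theta$, then $\omega$ is comparable to $s$ near that end. Let $\lambda$ be the affine parameter and $\kappa$ the constant squared norm of the tangent. The momentum $P=\omega^{-2}\dd\theta/\dd\lambda$ satisfies $|\dd P/\dd\lambda|=|\kappa\,\partial_\theta\omega|/\omega$. Thus $\dd(P^2)/\dd\theta=O(s^{-3})$ and $P=O(s^{-1})$, so that $\lambda=\int\dd\theta/(\omega^2P)$ diverges. Therefore $h$ is causally geodesically complete.

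Finally let $M$ be the product of $(N,h)$ with a round 2-sphere of radius $r$, where $r^{-2}\ge\sup|K|$. It is null complete and strongly causal, and has no semi-time function. On a lightlike vector $(n_1,n_2)$ the Ricci tensor takes the value $(r^{-2}-K)|n_2|^2\ge0$. Here $\pi_1(M)=\mathbb Z$.

\medskip
These turn out to be the only two obstructions. Let us replace (i) and (iii) by weaker conditions:
\begin{itemize}
\item[(i$'$)] there is an isotone function $\tau$ such that every lightlike ray on which $\tau$ is bounded is complete;
\item[(iii$'$)] every wall disconnects $M$.
\end{itemize}
Condition (i) gives (i$'$) with $\tau$ constant. But (i$'$) also admits a big bang at which $\tau\to-\infty$. Such a $\tau$ may be constant after an early epoch, so no global time is presupposed.

Condition (iii) gives (iii$'$) because it excludes walls: on a totally geodesic null hypersurface the Riccati equation makes the tidal curvature along the generators vanish, and this is the negation of genericity. More importantly, (iii$'$) {\em holds for every metric if $H^1(M;\mathbb Z)=0$}, in particular if $M$ is simply connected. Indeed, a wall is closed and two-sided. If it does not disconnect $M$, some loop crosses it exactly once, and the intersection number is a non-zero homomorphism $\pi_1(M)\to\mathbb Z$.

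\begin{theorem}\label{main}
Let $(M,g)$ be chronological and satisfy {\rm(i$'$), (ii)} and {\rm(iii$'$)}. Then:
\begin{itemize}
\item[\rm(a)] There is a semi-time function $t$ such that, for $a<b$, one has $t(a)=t(b)$ if and only if $a$ and $b$ lie on the same collapsed wall.
\item[\rm(b)] The collapsed walls are pairwise disjoint, and their union is the set where strong causality fails.
\item[\rm(c)] The spacetime admits a time function if and only if it is strongly causal, if and only if it has no collapsed wall.
\end{itemize}
\end{theorem}

Under (i), (ii) and (iii) there are no walls, and we recover the result of \cite{essay}. The first example shows that distinction cannot replace strong causality in (c). The second shows that both (a) and (c) fail without (iii$'$).

\section{Walls and the construction of time}

Throughout this section the hypotheses of Theorem \ref{main} are in force. The geometric input is the null splitting theorem, in the following form.

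\begin{quote}
{\em Assume {\rm(ii)} and let $\gamma$ be a lightlike line. Suppose that the past inextendible lightlike geodesics in $\partial I^+(\gamma)$ are past complete, and that the future inextendible ones in $\partial I^-(\gamma)$ are future complete. Then the components of $\partial I^+(\gamma)$ and $\partial I^-(\gamma)$ which contain $\gamma$ coincide and form a wall.}
\end{quote}

\noindent This is due to Galloway \cite[Thm.~IV.1]{gal}, who states it under (i). See \cite[Sects.~2, 4]{gal2} for the identification of the wall and the remark that less completeness suffices, and \cite[Thm.~1.2]{finsler} for the statement as given here. No causality condition is required.

Let us note three consequences of the definitions and of this theorem.

First, {\em two walls which are tangent at a point coincide}. Near a point of tangency both are the exponential image of the same hyperplane, so the set of such points is open and closed in each.

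Second, let $\gamma$ be a line on which $\tau$ is bounded. Then $\tau$ is bounded on the past rays in $\partial I^+(\gamma)$ and on the future rays in $\partial I^-(\gamma)$, so these are complete. Thus $\gamma$ is a generator of a unique wall $W$, and
\begin{equation}\label{spread}
W\subset\overline{I^+(\gamma)}\cap\overline{I^-(\gamma)} .
\end{equation}
If $\gamma$ lies in the boundary of an open future set $G$, then so does $W$, because $I^+(\gamma)\subset G$ and $I^-(\gamma)\subset M\setminus G$.

Third, the complement of a wall $W$ has exactly two components, $W^+\supset I^+(W)$ and $W^-\supset I^-(W)$, each with boundary $W$. Timelike curves cross $W$ only from $W^-$ to $W^+$, so $W^+$ is a future set and $W^-$ is a past set.

The idea of the proof is to remove the lines from the boundary of a future set by adding to it all that lies behind their walls. Lemma \ref{key} then applies.

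\begin{lemma}\label{fill}
Let $x\ll a\preceq b$ and $b\notin\overline{I^+(x)}$. Then there is a wall $W\subset\partial I^+(x)$ with $I^+(x)\subset W^+$ and $b\in W^-$.
\end{lemma}

\begin{proof}
Fix a path $\sigma$ from $a$ to $b$ and a number $c>\max_\sigma\tau$. Let $G$ be the component of $I^+(x)\cup\{\tau>c\}$ which contains the connected set $I^+(x)$. (For constant $\tau$ this is just $I^+(x)$.) It is an open future set, $b\notin\bar G$, and $\tau(x)\le\tau\le c$ on $\partial G$. So each line in $\partial G$ generates a wall contained in $\partial G$. Let $\mathcal W$ be the family of these walls. For $W\in\mathcal W$ we have $G\subset W^+$, since $G$ is connected, misses $W$ and contains $I^+(W)$. Define
\[
F=G\cup\bigcup_{W\in\mathcal W}(W\cup W^-).
\]
This set is open, because $W^-\cup W\cup I^+(W)$ is a neighborhood of $W$. It is a future set, because a timelike curve which leaves $W^-\cup W$ enters $I^+(W)\subset G$.

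A connected open set disjoint from $\bar G$ meets no $W\in\mathcal W$, so it is either contained in some $W^-$ or disjoint from $F$. Hence $\partial F\subset\partial G$. All the lines of $\partial G$ belong to $F$, so $\partial F$ contains none. Lemma \ref{key} gives $b\in\bar F$. As $b\notin\bar G$, we have $b\in W^-$ for some $W\in\mathcal W$.

Since $a\in W^+$, the path $\sigma$ meets $W$ at some point $w$. Let $\gamma$ be the generator through $w$. The part of $\gamma$ before $w$ lies in $\bar G\cap\{\tau<c\}\subset\overline{I^+(x)}$, so $I^+(\gamma)\subset I^+(x)$. By (\ref{spread}), $W\subset\overline{I^+(x)}$. Finally $W$ misses $G\supset I^+(x)$.
\end{proof}

\begin{lemma}\label{achr}
Every class is achronal.
\end{lemma}

\begin{proof}
Suppose $p\ll q\preceq p$, and let $\alpha:[0,1]\to M$ be a timelike curve from $p$ to $q$. Fix $0<s<1$. By chronology $\alpha(r)\notin\overline{I^+(\alpha(s))}$ for $r<s$. Lemma \ref{fill}, applied to $\alpha(s)\ll q\preceq p$, gives a wall $W_s\subset\partial I^+(\alpha(s))$ with $I^+(\alpha(s))\subset W_s^+$ and $p\in W_s^-$. The curve $\alpha$ must cross $W_s$, and it can do so only at $\alpha(s)$.

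For $s<s'$ we have $W_{s'}\subset\overline{I^+(\alpha(s))}\subset\overline{W_s^+}$. If the two walls met they would be tangent, hence equal, and this wall would contain $\alpha(s)\ll\alpha(s')$, which is impossible. So the connected set $\overline{W_s^-}$ misses $W_{s'}$. As it contains $p$,
\[
\overline{W_s^-}\subset W_{s'}^-\qquad\text{for } s<s'.
\]
As in Urysohn's lemma, put $f(y)=\inf\{s:y\in W_s^-\}$, with $\inf\emptyset=1$. For $0<r<1$ the sets $\{f<r\}=\bigcup_{s<r}W_s^-$ and $\{f>r\}=\bigcup_{s>r}W_s^+$ are open, so $f$ is continuous. It is isotone because each $W_s^-$ is an open past set. But $f(p)=0$ and $f(q)=1$, in contradiction with $q\preceq p$.
\end{proof}

\begin{lemma}\label{coll}
Let $L$ be a wall, or a lightlike geodesic segment without its endpoints. If $L$ is contained in a class, then $L\times L\subset\bar J$.
\end{lemma}

\begin{proof}
Let $S$ be the class, and suppose $x,y\in L$ and $(x,y)\notin\bar J$. There is $x_1\ll x$ with $y\notin\overline{I^+(x_1)}$. Choose $x_k\to x$ with $x_1\ll x_k\ll x$ for $k>1$. Lemma \ref{fill}, applied to $x_k\ll x\preceq y$, gives walls $W_k\subset\partial I^+(x_k)$ with $I^+(x_k)\subset W_k^+$ and $y\in W_k^-$. Note that
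\[
W_k\subset\overline{I^+(x_1)}\subset\overline{W_1^+},\qquad x_k\preceq z\quad\text{for all } z\in W_k .
\]
A fixed path in $L$ from $x$ to $y$ meets each $W_k$ at some point $w_k$. Along a subsequence, $w_k\to w\in L$ and the directions of the generators of $W_k$ at $w_k$ converge. Let $\eta$ be the inextendible lightlike geodesic through $w$ with the limit direction. Each of its points is a limit of points of the $W_k$. Hence $\eta\subset\overline{W_1^+}$, and $x\preceq z$ for all $z\in\eta$.

The points $z$ of $\eta$ before $w$ satisfy $x\preceq z\le w\sim x$, so they belong to $S$. Moreover a future directed lightlike segment contained in $L$ starts from $w$. Together they form a causal curve in $S$, which by Lemma \ref{achr} has no corner at $w$.

If $L$ is a segment, it follows that $L\subset\eta$. If $L$ is a wall, it follows that $\eta$ is one of its generators. Since $\tau$ is constant on $S$, (\ref{spread}) then gives $L\subset\overline{I^+(\eta)}$. In both cases $L\subset\overline{W_1^+}$, which contradicts $y\in W_1^-$.
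\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) The function $t$ of Lemma \ref{sum} is a semi-time function by Lemma \ref{achr}. Like any isotone function, it is constant on each collapsed wall. Conversely, let $a<b$ and $t(a)=t(b)$. A causal curve from $a$ to $b$ lies in a single class $S$, so it is a lightlike geodesic segment. Lemma \ref{coll} and the closedness of $\bar J$ give $(b,a)\in\bar J$. By Lemma \ref{line}, $a$ and $b$ lie on a line $\gamma\subset S$. As $\tau$ is constant on $\gamma$, this line generates a wall $W$. By (\ref{spread}) each $w\in W$ satisfies $a\preceq w\preceq a$, so $W\subset S$. By Lemma \ref{coll}, $W$ is collapsed.

(b) Two collapsed walls through a point lie in the same class. This class is achronal, so their generators at the point agree. The walls are then tangent, hence equal.

Suppose that strong causality fails at $x$. There are causal curves with both endpoints tending to $x$ which leave a fixed neighborhood of $x$. We may take this neighborhood with compact closure inside a convex one. A limit $z$ of their first exit points satisfies $x<z$ and $(z,x)\in\bar J$. So $t(x)=t(z)$, and by (a) $x$ lies on a collapsed wall.

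Conversely, let $x$ lie on a collapsed wall, and let $z\ne x$ be a later point of its generator. Given $x'\ll x\ll x''$, there are points $z'$ arbitrarily close to $z$ with $x'\ll z'\ll z$. Since $(z,x)\in\bar J$, we have $z'\ll x''$. So strong causality fails at $x$.

(c) If there is no collapsed wall, then $t$ is a time function by (a). If there is one, no time function exists. The equivalence with strong causality follows from (b).
\end{proof}

\section{Conclusions}

Read backwards, Theorem \ref{main} is a singularity theorem which uses neither genericity nor trapped surfaces. Let $H^1(M;\mathbb Z)=0$ and let the null convergence condition hold. {\em If the spacetime is chronological but has no semi-time function, or is strongly causal but has no time function, then it contains an incomplete lightlike ray.} Given any isotone function, this ray can be chosen so that the function stays bounded on it. The singularity is therefore not one that a diverging clock could place at the beginning or at the end of time.

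Read forwards, it says that in a null complete spacetime with non-negative energy density the gap between strong and stable causality is purely topological. If such a spacetime is strongly causal, so is its universal cover, which then has a time function. In two dimensions simple connectedness alone implies stable causality \cite[Ch.~3]{bee}. In higher dimensions a similar conclusion holds because positive energy organizes the lightlike lines into hypersurfaces which divide spacetime.

Theorem \ref{main} uses the energy condition pointwise, through the null splitting theorem. For averaged energy conditions only Corollary \ref{rec} is available, and there genericity is still needed along the stably recurrent lines.

\end{document}
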